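\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GR}{\mathcal{GR}}
\newcommand{\zp}{\mathbb{Z}_{(p)}}
\newcommand{\Ap}{\mathbb{A}_f^p}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\GL}{\mathrm{GL}}
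\newcommand{\isom}{\underline{\mathrm{Isom}}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}

\title[Canonical extensions by flat descent]{Canonical extensions of principal bundles on integral models of abelian-type Shimura varieties by flat descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wu's theorem that the standard principal $\G^c$-bundle on an integral canonical model of abelian type extends, with its connection and its Hodge filtration, to the toroidal compactification. The proof descends the adjoint bundle along a flat cover by Hodge-type compactifications.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The aim of this note is to give a short proof of the main theorem of Wu \cite{Wu26}. It says that, at a prime of hyperspecial level, the standard principal bundle on the integral model of an abelian-type Shimura variety has a canonical extension to the toroidal compactification.

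For a Shimura datum $(G,X)$, let $Z_{ac}$ be the smallest subtorus of $Z(G)^\circ$ such that $Z(G)^\circ/Z_{ac}$ has the same split rank over $\bb Q$ and over $\bb R$, and put $G^c=G/Z_{ac}$. At a neat level $K$, the double quotient
\[
G(\bb Q)\backslash X\times G^c(\bb C)\times G(\bb A_f)/K
\]
is a principal bundle with flat connection on the complex Shimura variety. Harris and Milne showed that it comes from a $G^c$-torsor $\ca E$ on the canonical model $\sh_K$ (see \cite{Mil90}). This torsor has a canonical extension $\ca E^\can$ to a toroidal compactification $\sh_K^\Sigma$ \cite{Del70,Har89}. In the abelian-type case it also has an integral model $\E$, due to Lovering \cite{Lov17}. For coherent and log de Rham cohomology with integral coefficients one needs a torsor that extends both.

This was achieved by Faltings and Chai \cite{FC90} in the Siegel case, by Lan \cite{Lan12} in the PEL case, and by Madapusi \cite{Mad19} in the Hodge-type case. Wu \cite{Wu26} deduced the abelian-type case, on the compactifications of \cite{Wu25}. That proof extends Deligne's induction formalism to torsors on mixed Shimura varieties and describes the Hodge-type torsor on the formal boundary charts. It then lifts a finite group action to a pushout of this torsor, computes the quotient chart by chart, and ends with Galois descent and a reduction of structure group. We know of no other proof. The later extension of $p$-adic shtukas by Mao and Wu \cite{MW26} also goes through boundary charts. Our proof starts from the same earlier results as \cite{Wu26} and needs none of these constructions.

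We fix the following data. Let $(G_2,X_2)$ be a Shimura datum of abelian type with reflex field $E_2$. Let $p$ be any prime such that $G_2$ has a reductive model $\G_2$ over $\zp$, and let $\OO_2$ be the localization of $\OO_{E_2}$ at a place above $p$. Put $K_2=\G_2(\bb Z_p)K_2^p$ with $K_2^p$ neat. Let $\ca S_{K_2}$ be the integral canonical model over $\OO_2$ \cite{Kis10,KM16}. As in \cite{Wu26}, let $\Sigma_2$ be a smooth projective cone decomposition for which the compactification $\ca S_{K_2}^{\Sigma_2}$ is constructed in \cite{Wu25}.

\begin{thmA}[{\cite[Thm.~A]{Wu26}; see Theorem \ref{thm-main}}]
There is a $\G_2^c$-torsor $\E^\can$ on $\ca S_{K_2}^{\Sigma_2}$ that extends both $\E$ on $\ca S_{K_2}$ and $\ca E^\can$ on $\sh_{K_2}^{\Sigma_2}$, compatibly over $\sh_{K_2}$. It is unique up to unique isomorphism.

For every representation $W$ of $\G_2^c$, the connection on $\E\times^{\G_2^c}W$ extends to an integrable log connection on the vector bundle $\omega^\can(W):=\E^\can\times^{\G_2^c}W$.

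The resulting functor $\omega^\can$, from representations to vector bundles with integrable log connection, is an exact tensor functor, and $\E^\can$ can be recovered from it.
\end{thmA}

Let $\GR$ be the projective $\OO_2$-scheme of parabolic subgroups of $\G_2^c$ of the type given by the Hodge cocharacter. The Hodge filtration of $\E$ is an equivariant morphism $\E\to\GR$.

\begin{thmB}[{\cite[Thm.~B]{Wu26}; see Theorem \ref{thm-fil}}]
The Hodge filtration extends uniquely to a $\G_2^c$-equivariant morphism $\E^\can\to\GR$.
\end{thmB}

This also gives the canonical extensions of the torsors under the parabolic subgroup and its Levi quotient.

\subsubsection*{Idea of proof}
The torsors $\E$ and $\ca E^\can$ glue over $U=\ca S_{K_2}\cup\sh_{K_2}^{\Sigma_2}$, whose complement has codimension at least $2$. So the problem is an instance of the following question.
\begin{itemize}
\item \textbf{Q:} Let $S$ be a regular Noetherian scheme, and let $U\subset S$ be open with complement of codimension at least $2$. When does a torsor $\PP$ on $U$ under a reductive $S$-group extend to $S$?
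\end{itemize}
It need not extend if $\dim S\geq3$. However, there is an elementary criterion.

\begin{thmC}[Theorem \ref{thm-criterion}]
The torsor $\PP$ extends if its adjoint torsor $\PP^\ad$ extends after pullback along some faithfully flat morphism $S'\to S$ with $S'$ normal and Noetherian.
\end{thmC}

By construction, after an unramified base change $\ca S_{K_2}^{\Sigma_2}$ has a finite cover by components of Hodge-type compactifications. This cover is \emph{flat}, since its source is Cohen--Macaulay and its target is regular. On the cover, the abelian-type and the Hodge-type torsors have different structure groups, but they have \emph{the same adjoint torsor}. The Hodge-type torsor extends by Madapusi's theorem, so Theorem C applies. It produces the extension directly over $\OO_2$ and with structure group $\G_2^c$.

The use of the open set $U$ and of the Hodge-type cover is taken from \cite{Wu26}. The methods of \S\ref{subsec-descent} and \S\ref{subsec-adjoint} for extending torsors in codimension $2$ are classical; compare \cite[\S6]{CTS79}. Kisin and Pappas used adjoint torsors to carry local model diagrams from Hodge type to abelian type \cite[\S4.6]{KP18}. Our contribution is to observe that the cover is flat and that these tools then suffice. We do not reprove the description of the torsor on boundary charts in \cite[\S3.2]{Wu26}, which is not part of Theorems A and B.

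\subsubsection*{Structure of the paper}
Section \ref{sec-general} proves Theorem C and recalls canonical extensions in characteristic $0$. In \S\ref{subsec-models} and \S\ref{subsec-hodge} we state what we use from \cite{Lov17}, \cite{Wu25} and \cite{Mad19}. Theorem A is proved in \S\ref{subsec-main} and Theorem B in \S\ref{subsec-fil}. Finally, \S\ref{subsec-singular} is a complement that removes the smoothness assumption on $\Sigma_2$.

\subsection*{Notation and conventions}
\begin{itemize}
\item An open subscheme is \emph{big} if its complement has codimension at least $2$.
\item Reductive group schemes have connected fibers. If $H$ is reductive with center $Z$ and $\PP$ is an $H$-torsor, then $\PP^\ad:=\PP/Z$ is the induced torsor under $H^\ad=H/Z$.
\item A log connection on an $H$-torsor $\spec\ca A$ is an $H$-equivariant derivation $\ca A\to\ca A\otimes\Omega^1(\log D)$ extending $d$. It induces a log connection on the bundle $(\ca A\otimes W)^H$ associated with any representation $W$.
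\item Representations are on finite free $\zp$-modules. Since we extend the connection on the torsor itself, representations over any $\zp$-algebra are covered by base change.
\end{itemize}

\section{Extensions of principal bundles}\label{sec-general}

\subsection{Flat descent}\label{subsec-descent}
Let $S$ be a normal Noetherian scheme, $j:U\hookrightarrow S$ a big open subscheme, and $H$ a reductive group scheme over $S$. We have
\begin{equation}\label{eq-hartogs}
\ca M=j_*j^*\ca M\qquad\text{for every flat quasi-coherent $\OO_S$-module $\ca M$.}
\end{equation}
For $\ca M=\OO_S$ this follows from normality. In general, take $S$ affine, cover $U$ by finitely many affine opens $U_i$, and tensor the exact sequence $0\to\OO(S)\to\prod\OO(U_i)\to\prod\OO(U_i\cap U_k)$ with $\ca M(S)$.

\begin{lem}\label{lem-descent}
Let $\PP$ be an $H$-torsor on $U$.
\begin{enumerate}
\item An extension of $\PP$ to an $H$-torsor on $S$ is unique up to unique isomorphism, if it exists.
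\item Let $f:S'\to S$ be faithfully flat, with $S'$ normal and Noetherian. If $f^*\PP$ extends to $S'$, then $\PP$ extends to $S$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\PP=\spec_U\ca A$ and put $\overline\PP=\spec_S(j_*\ca A)$. The functor $j_*$ preserves quasi-coherence and commutes with flat base change. Applying this to $H\to S$, we see that the action of $H$ extends to $\overline\PP$.

If $\spec_S\ca B$ is a torsor extending $\PP$, then $\ca B$ is flat, so $\ca B=j_*\ca A$ by \eqref{eq-hartogs}. Thus every extension is canonically $\overline\PP$, which proves (1).

In (2), the open subscheme $f^{-1}(U)$ is big because $f$ is flat. By flat base change, $\overline\PP\times_SS'=\overline{f^*\PP}$. This is a torsor, by the previous paragraph applied to $S'$. Being a torsor is an fpqc-local condition on the base, so $\overline\PP$ is a torsor.
\end{proof}

\subsection{Passing to the adjoint group}\label{subsec-adjoint}
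\begin{thm}\label{thm-criterion}
Assume that $S$ is regular, and let $\PP$ be an $H$-torsor on $U$. Let $f:S'\to S$ be faithfully flat, with $S'$ normal and Noetherian. If $f^*\PP^\ad$ extends to $S'$, then $\PP$ extends uniquely to $S$.
\end{thm}
\begin{proof}
By Lemma \ref{lem-descent}, $\PP^\ad$ extends to $S$. By the same lemma, it suffices to extend $\PP$ after replacing $S$ by a quasi-compact \'etale cover. We may therefore assume that $H$ has a split maximal torus $T$ and that the extension of $\PP^\ad$ is trivial.

The preimage in $\PP$ of a section of $\PP^\ad$ is an fppf torsor under the center $Z$, and it induces $\PP$. Since $Z\subset T$, the torsor $\PP$ is induced by a $T$-torsor on $U$, that is, by a finite family of line bundles. Line bundles on $U$ extend to the regular scheme $S$, by taking closures of divisors. Hence the $T$-torsor extends, and so does $\PP$.
\end{proof}

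The center need not be smooth here, so no prime has to be excluded.

\subsection{Canonical extensions in characteristic zero}\label{subsec-char0}
Let $S$ be a normal scheme of finite type over a field of characteristic $0$, and let $H$ be a reductive group over this field. Let $\PP$ be an $H$-torsor on $S$ with a connection over a smooth dense open subscheme $S^\circ$. We say that $\PP$ \emph{has nilpotent residues} if, on every associated vector bundle and at every point of codimension one, the connection has at most a log pole and its residue is nilpotent.

This property is preserved by pushout along a homomorphism of groups and by extension of the base field. It is also preserved by pullback along a finite surjection of normal varieties, which multiplies each residue by a ramification index. The next lemma is Deligne's uniqueness statement \cite[II, 5.2]{Del70}. We include the proof because our $S$ may be singular.

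\begin{lem}\label{lem-deligne}
If $\PP_1$ and $\PP_2$ have nilpotent residues, then every horizontal isomorphism $\PP_1|_{S^\circ}\cong\PP_2|_{S^\circ}$ extends over $S$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-descent}(1), it suffices to extend it over each point $\xi$ of codimension one. Let $\phi$ be the induced isomorphism of the vector bundles $\ca W_1,\ca W_2$ associated with a faithful representation. Since $\isom(\PP_1,\PP_2)$ is closed in $\isom(\ca W_1,\ca W_2)$, we must show that $\phi$ and $\phi^{-1}$ have no pole at $\xi$.

Write $\phi=t^{-n}\phi_0$, where $t$ is a uniformizer and $\phi_0$ is regular at $\xi$ with $\phi_0(\xi)\neq0$. If $N_1,N_2$ are the residues, horizontality gives
\[
n\,\phi_0(\xi)=N_2\,\phi_0(\xi)-\phi_0(\xi)\,N_1 .
\]
The operator $\psi\mapsto N_2\psi-\psi N_1$ is nilpotent, so $n=0$. The same argument applies to $\phi^{-1}$.
\end{proof}

The canonical extension $\ca E^\can$ in Theorem A is the extension of $\ca E$ to $\sh_{K_2}^{\Sigma_2}$ on which the connection has log poles and nilpotent residues \cite[II, 5.2]{Del70}, \cite[Thm.~4.2]{Har89}.

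\section{Canonical extensions on integral toroidal compactifications}

\subsection{Integral models and their compactifications}\label{subsec-models}

\subsubsection{The principal bundles}
Let $(G,X)$ be a Shimura datum of abelian type, with a reductive model $\G$ over $\zp$. By its \emph{tower} we mean the limit over $K^p$ of the integral canonical models at level $\G(\bb Z_p)K^p$.

\begin{thm}[{Lovering \cite[4.4.8, 4.7.1 and 4.8.1]{Lov17}}]\label{thm-lovering}
The standard principal bundle has a canonical integral model $\E(G,X)$. This is a $G(\Ap)$-equivariant system of $\G^c$-torsors on the models at neat level, with integrable connection and Hodge filtration, and it is functorial in $(G,X,\G)$. In particular, on the tower, $\E(G,X)^\ad$ is the pullback of $\E(G^\ad,X^\ad)$, compatibly with the Hecke action, the connection and the filtration.
\end{thm}

The references \cite{Har89} and \cite{Lov17} impose conditions on the center, which $G^c$ always satisfies. In general we follow the convention of \cite{Wu26} and define the bundles by pullback from $(G^c,X^c)$. This does not affect the last sentence of the theorem, since $G\to G^\ad$ factors through $G^c$.

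\subsubsection{The compactifications}\label{sss-wu}
Write $\X=\ca S_{K_2}^{\Sigma_2}$, with interior $\X^\circ=\ca S_{K_2}$, generic fiber $\X_\eta$ and boundary $D$. Let $R\subset\bb C$ be a strict henselization of $\OO_2$. We recall how $\X$ is built in \cite[\S1.4, \S\S4.2--4.3, Thm.~4.39]{Wu25}; there is a summary in \cite[\S3.1]{Wu26}. These facts concern only the spaces and involve no bundles.
\begin{enumerate}
\item There are a Hodge-type datum $(G_0,X_0)$ and morphisms of Shimura data
\[
\pi^a:(G_2,X_2)\to(G,X_a),\qquad \pi^b:(G_0,X_0)\to(G,X_b).
\]
They extend to reductive $\zp$-models $\G_2\to\G\leftarrow\G_0$ and identify the three adjoint group schemes. The classes $X_a$ and $X_b$ differ by a central homomorphism. Hence the four data have a common adjoint datum $(G^\ad,X^\ad)$, with model $\G^\ad$.
\item The resulting bijection $X_b\to X_a$, together with the identity of $G(\bb A_f)$, induces a $G(\Ap)$-equivariant isomorphism $s$ between the two towers over $R$.
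\item For suitable neat levels, projective cone decompositions and finitely many $g_\alpha\in G(\Ap)$, these maps extend to
\begin{equation}\label{eq-cover}
\X_R\xrightarrow{\ \pi^a\ }\ca S_K^\Sigma(G,X_a)_R\xleftarrow{\ s\ }\ca S_K^\Sigma(G,X_b)_R\xleftarrow{\ (g_\alpha\circ\pi^b)_\alpha\ }\coprod_\alpha\ca S_{K_0^\alpha}^{\Sigma_0^\alpha}(G_0,X_0)_R .
\end{equation}
Here the levels at $p$ are given by the models in (1), and $g_\alpha$ acts as a Hecke operator. The first arrow is an open and closed immersion, and the second is an isomorphism. The third identifies its target with a disjoint union of quotients of Madapusi's compactifications by finite groups, so it is finite and surjective. For each arrow, the preimage of the interior is the interior.
\item The scheme $\X$ is smooth over $\OO_2$, and $D$ is a relative normal crossings divisor.
\end{enumerate}
Let $\Y$ be the preimage of $\X_R$ in the last term of \eqref{eq-cover}. It is open and closed there. Denote its interior by $\Y^\circ$ and its generic fiber by $\Y_\eta$, and let
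\[
f:\Y\longrightarrow\X_R\longrightarrow\X
\]
be the resulting morphism. The $\Sigma_0^\alpha$ need not be smooth, so $\Y$ may be singular.

\subsection{The Hodge-type case}\label{subsec-hodge}
A suitable Hodge embedding gives a closed immersion $\G_0\hookrightarrow\GL(V)$ over $\zp$ and an abelian scheme over $\Y^\circ$. Let $\ca V$ be its first de Rham homology. We have $\G_0^c=\G_0$, and Lovering's torsor $\E_0$ on $\Y^\circ$ classifies the isomorphisms $V\otimes\OO\cong\ca V$ that respect the Hodge tensors \cite[Prop.~4.5.6]{Lov17}. Its filtration is given by the Hodge subbundle of $\ca V$.

\begin{thm}[{Madapusi \cite[Thm.~4.1.5, \S4.3 and Prop.~4.3.7]{Mad19}}]\label{thm-madapusi}\leavevmode
\begin{enumerate}
\item \'Etale locally, $\Y$ is isomorphic to $\spec C[Q]$, where $C$ is a smooth $R$-algebra and $Q$ is the monoid of lattice points in a rational polyhedral cone.
\item The torsor $\E_0$ extends to a $\G_0$-torsor $\E_0^\can$ on $\Y$ whose generic fiber has nilpotent residues.
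\item The Hodge subbundle of $\ca V$ extends to a local direct summand of $\ca V^\can=\E_0^\can\times^{\G_0}V$.
\end{enumerate}
\end{thm}

Part (3) is used only for Theorem B. The filtered bundle $\ca V^\can$ is pulled back from a Siegel compactification, where it is described in \cite[Ch.~VI]{FC90} and \cite[Prop.~6.9]{Lan12}.

\subsection{The abelian-type case}\label{subsec-main}

\subsubsection{Statement of the main theorem}
Put $U=\X^\circ\cup\X_\eta$, with inclusion $j:U\hookrightarrow\X$. Its complement is the special fiber of $D$, so $U$ is big. Glue $\E$ and $\ca E^\can$ along $\ca E$. The result is a $\G_2^c$-torsor $\PP$ on $U$ with an integrable log connection. Theorem A now takes the following form.

\begin{thm}\label{thm-main}
The torsor $\PP$ extends uniquely to a $\G_2^c$-torsor $\E^\can$ on $\X$. Its connection extends uniquely to an integrable log connection on $\E^\can$. The functor $\omega^\can$ is an exact tensor functor and determines $\E^\can$.
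\end{thm}

\subsubsection{Two properties of the cover}
\begin{lem}\label{lem-flat}
The scheme $\Y$ is normal and Noetherian, and $f:\Y\to\X$ is faithfully flat.
\end{lem}
\begin{proof}
The scheme $\Y$ is of finite type over the discrete valuation ring $R$. The rings $C[Q]$ in Theorem \ref{thm-madapusi}(1) are normal, and they are Cohen--Macaulay by Hochster's theorem \cite[Thm.~1]{Hoc72}. So $\Y$ has both properties.

The morphism $\Y\to\X_R$ is finite and surjective, and $\X_R$ is regular. Every component of $\Y$ dominates a component of $\X_R$, so by going-down corresponding local rings have the same dimension. A finite morphism from a Cohen--Macaulay scheme to a regular scheme with this property is flat \cite[Thm.~23.1]{Mat86}. Finally, $R$ is faithfully flat over $\OO_2$.
\end{proof}

\begin{rk}
The introduction of \cite{Wu26} warns that a Kummer \'etale map need not be flat. For the covers at hand, this can happen only if the target is singular. In the toric model, Lemma \ref{lem-flat} says that for a lattice $\bb Z^r\subset L\subset\bb Q^r$, the ring $\bb Z[L\cap\bb Q_{\geq0}^r]$ is free over $\bb Z[\bb N^r]$. A basis is $L\cap[0,1)^r$.
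\end{rk}

\begin{lem}\label{lem-compare}
There is an isomorphism of $\G^\ad$-torsors $f^*\PP^\ad\cong(\E_0^\can)^\ad$ over $f^{-1}(U)=\Y^\circ\cup\Y_\eta$. Over $\Y^\circ$ it respects connections and filtrations.
\end{lem}
\begin{proof}
On towers over $R$, the maps $\pi^a$, $s$ and $\pi^b$ commute with the projections to the tower of $(G^\ad,X^\ad)$. Indeed, this is clear on complex points, and the schemes involved are reduced, separated and flat over $R$. By Theorem \ref{thm-lovering}, each of these maps therefore pulls back the adjoint torsor on its target to the adjoint torsor on its source. These identifications are Hecke-equivariant, so they descend to finite level. The Hecke operators $g_\alpha$ also preserve the adjoint torsors. Composing along \eqref{eq-cover}, we obtain an isomorphism
\[
f^*\E^\ad\cong\E_0^\ad\qquad\text{over }\Y^\circ
\]
that respects connections and filtrations.

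On $\Y_\eta$, the torsor $f^*(\ca E^\can)^\ad$ has nilpotent residues by \S\ref{subsec-char0}, and so does $(\E_0^\can)^\ad$ by Theorem \ref{thm-madapusi}(2). By Lemma \ref{lem-deligne}, the isomorphism extends over $\Y_\eta$.
\end{proof}

\subsubsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm-main}]
The scheme $\X$ is regular. By Lemma \ref{lem-flat}, $f$ is faithfully flat with normal Noetherian source. By Lemma \ref{lem-compare}, $f^*\PP^\ad$ extends to $\Y$. Theorem \ref{thm-criterion} now shows that $\PP$ has a unique extension $\E^\can=\spec_\X\ca B$.

The sheaves $\ca B$ and $\ca B\otimes\Omega^1_{\X/\OO_2}(\log D)$ are flat. By \eqref{eq-hartogs}, applying $j_*$ to the connection on $\PP$ gives its unique extension
\[
\nabla:\ca B\longrightarrow\ca B\otimes\Omega^1_{\X/\OO_2}(\log D).
\]
The Leibniz rule, equivariance and integrability are equalities between sections of flat sheaves. They hold on $U$, and hence on $\X$.

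It follows that each $\omega^\can(W)$ carries an integrable log connection, compatibly with morphisms and tensor products. \'Etale locally on $\X$, the underlying functor to vector bundles is $\omega_0:W\mapsto W\otimes\OO_\X$. So $\omega^\can$ is an exact tensor functor. Finally, $\E^\can=\isom^\otimes(\omega_0,\omega^\can)$ by Tannakian duality over a Dedekind base \cite[Thm.~1.2]{Bro13}.
\end{proof}

\subsection{The Hodge filtration and other principal bundles}\label{subsec-fil}
The scheme $\GR_R$ depends only on the adjoint datum and on $\G^\ad$, so it is the same for $(G_0,X_0)$ and $(G_2,X_2)$.

\begin{thm}\label{thm-fil}
The morphism $\E\to\GR$ extends uniquely to an equivariant morphism $\E^\can\to\GR$.
\end{thm}
\begin{proof}
We first treat $\E_0^\can$. Since $\G_{0,R}$ is split, we can choose a Hodge cocharacter $\mu$ over $R$. It defines a two-step filtration of $V_R$, whose scheme-theoretic stabilizer in $\G_{0,R}$ is the corresponding parabolic subgroup $P_\mu$ \cite[\S4.1]{Con14}. The map from $\GR_R=\G_{0,R}/P_\mu$ to the Grassmannian of $V_R$ is thus a proper monomorphism, hence a closed immersion. Theorem \ref{thm-madapusi}(3) gives an equivariant map from $\E_0^\can$ to this Grassmannian. It factors through $\GR_R$, because it does so on the dense open subscheme $\E_0$ of the reduced scheme $\E_0^\can$.

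Now let $\ca F=(\E^\can)^\ad\times^{\G^\ad}\GR$, a twisted flag scheme that is proper over $\X$. Equivariant morphisms $\E^\can\to\GR$ correspond to sections of $\ca F$, and the Hodge filtration is a section $\sigma$ over $\X^\circ$. Let $\Gamma\subset\ca F$ be the scheme-theoretic image of $\sigma$. A section of $\ca F$ is a closed immersion, and $\X^\circ$ is schematically dense. So $\sigma$ has at most one extension, and it has one exactly when $\Gamma\to\X$ is an isomorphism.

The formation of $\Gamma$ commutes with flat base change, so by Lemma \ref{lem-flat} we may check this condition on $\Y$. By Lemmas \ref{lem-compare} and \ref{lem-descent}(1), we have $f^*(\E^\can)^\ad\cong(\E_0^\can)^\ad$, and $f^*\sigma$ corresponds to the filtration of $\E_0$. The latter extends by the first paragraph.
\end{proof}

\begin{rk}
In \cite[\S3.4]{Wu26}, the parabolic reduction is extended from $U$ to $\X$ on the ground that $U$ is big. Since flag varieties are not affine, this step needs a further argument, such as the one above. For example, the map $[p:t]$ from $\spec\zp[t]\smallsetminus V(p,t)$ to $\bb P^1$ does not extend.
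\end{rk}

Let $\OO'$ be an extension of $\OO_2$ over which a Hodge cocharacter of $\G_2^c$ is defined. Let $P^c$ be the corresponding parabolic subgroup and $M^c$ its Levi quotient. The fiber of $\E^\can_{\OO'}\to\GR_{\OO'}$ over the point $P^c$ is a $P^c$-torsor on $\X_{\OO'}$, and its pushout is an $M^c$-torsor. The bundles associated with representations of $P^c$ or $M^c$ are the canonical extensions of the automorphic vector bundles. Their twists by $\OO_\X(-D)$ are the subcanonical extensions.

\subsection{Cone decompositions that are not smooth}\label{subsec-singular}
Theorems A and B are now proved. It is remarked in \cite[\S3.1]{Wu26} that the smoothness of $\Sigma_2$ can be dropped, and we show how to do so in our approach.

For general projective $\Sigma_2$, property (4) of \S\ref{sss-wu} is replaced by the following facts from \cite{Wu25}. The pair $(\X,D)$ is \'etale locally toric over a smooth $\OO_2$-scheme, and $\Y\to\X_R$ is finite Kummer \'etale. In particular $\X$ is log regular, its strata are flat over $\OO_2$, and $\Omega^1_{\X/\OO_2}(\log D)$ is locally free. The other inputs are unchanged.

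\begin{prop}
Theorems \ref{thm-main} and \ref{thm-fil} hold without the smoothness assumption on $\Sigma_2$.
\end{prop}
\begin{proof}
Smoothness was used in three places: to extend line bundles, to descend the extension of $\PP^\ad$ along $f$, and to descend the extension of $\sigma$. We redo these steps.

Let $A$ be a strict local ring of $\X$ at a point of characteristic $p$. Choose a chart $Q\to A$ with $Q$ sharp, fine and saturated, such that $Q\smallsetminus\{0\}$ generates the prime ideal $I$ of the stratum through that point. Then $p\notin I$, so $I$ is a point of the preimage $U_A$ of $U$. A vector bundle $\ca W$ on $U$ extends if $\Gamma(U_A,\ca W)$ is free for all such $A$, because $j_*\ca W$ is coherent and commutes with flat base change.

\emph{Line bundles.} The class group of a local log regular ring is that of its monoid \cite[Main Thm.~B]{Ish22}. Both $A$ and $A_I$ are log regular with monoid $Q$, so $\Cl(A)\to\Cl(A_I)$ is bijective. A line bundle on $U_A$ is trivial at $I$, and is therefore trivial. So line bundles extend, also on schemes \'etale over $\X$.

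\emph{The adjoint torsor.} Choose a closed immersion $\G^\ad\hookrightarrow\GL(W)$, and let $\ca W=\PP^\ad\times^{\G^\ad}W$. Since $\Y\to\X_R$ is a finite Kummer \'etale cover, there is an $\X$-morphism $\spec B\to\Y$, where $B=A\otimes_{\bb Z[Q]}\bb Z[\frac1nQ]$ for some $n$ prime to $p$ \cite[\S\S3--4]{Ill02}. The ring $B$ is local and log regular, hence normal \cite[Thm.~4.1]{Kat94}, and $U_B$ is big. Thus $N=\Gamma(U_B,\ca W\otimes_AB)$ is free over $B$, by Lemma \ref{lem-compare} and \eqref{eq-hartogs}.

Both $B$ and $N$ are graded by $\frac1nQ^{\mathrm{gp}}/Q^{\mathrm{gp}}$, with $B_0=A$ and $N_0=\Gamma(U_A,\ca W)$. By Nakayama's lemma, $N$ has a homogeneous basis $(e_i)$. Let $J\subset B$ be the ideal generated by $\frac1nQ\smallsetminus\{0\}$, so that $B/J=A/I$. Since $U_A$ contains $\spec A[1/p]$, we have $N[1/p]=N_0[1/p]\otimes_AB$. Hence $(N/JN)[1/p]$ lies in degree $0$. Each $e_i$ has nonzero image there, as $p\notin I$. So every $e_i$ has degree $0$, and $N_0=\bigoplus_iAe_i$ is free.

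Therefore $j_*\ca W$ is a vector bundle. The torsor $\PP^\ad$ corresponds to a section over $U$ of $\isom(W\otimes\OO_\X,j_*\ca W)/\G^\ad$. This scheme is affine over $\X$, since the quotient of $\GL(W)$ by a closed reductive subgroup is affine \cite[Thms.~9.4.1 and 9.7.5]{Alp14}. The section extends by \eqref{eq-hartogs}, and so does $\PP^\ad$.

\emph{The filtration.} As before, $f^*\sigma$ extends to a morphism $\Y\to\ca F_R$. Its image is closed and contains $\Gamma_R$, and $\Y$ is finite over $\X_R$. So $\Gamma\to\X$ is proper, quasi-finite and birational. As $\Gamma$ is reduced and $\X$ is normal, it is an isomorphism by Zariski's main theorem.
\end{proof}

\end{document}
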